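\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\prob{\mathbf P}
\def\esp{\mathbf E}
\def\var{\mathbf{Var}}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\dist{{\rm dist}}
\def\pen{{\rm pen}}
\def\fcar{\mathds{1}}

\title{Minimax rate of testing in sparse linear regression\\ with arbitrary design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the detection of an $s$-sparse vector $\theta\in\R^p$ from $n$ observations in the linear model with Gaussian noise of level $\sigma$. We prove that, for every design matrix $X$, detection is possible as soon as $\|X\theta\|_2^2/\sigma^2$ exceeds a constant multiple of $\min\{s\log(1+\sqrt p/s),\sqrt n\}$. This bound is optimal for all $n,p,s$. We also find the optimal dependence on the error probability, and our test does not need to know $s$. For random designs with independent isotropic rows, we deduce that the minimax rate of testing in the $\ell_2$-distance is $\sigma\min\{\sqrt{(s/n)\log(1+\sqrt p/s)},\,n^{-1/4}\}$ under a fourth moment condition alone, and that a Lasso-based test attains it. Estimation of the norm and the case of unknown $\sigma$ are also considered.
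\end{abstract}

\section{Introduction}

How strong must a sparse regression vector be in order to be distinguished from zero? For the Gaussian mean model, the asymptotic answer goes back to \cite{Ingster1997,DJ2004}. Non-asymptotic bounds that match up to a logarithm are due to \cite{Baraud2002}, and the exact rate to \cite{CCT2017}. For linear regression, the problem was studied asymptotically in \cite{ITV2010,ACP2011} and non-asymptotically in \cite{Verzelen2012}. Carpentier, Collier, Comminges, Tsybakov and Wang \cite{CCCTW2019} found the exact rate for a standard Gaussian design with fewer columns than rows. The purpose of this paper is to remove the assumptions on the design and on the dimensions from their upper bound.

We observe $(X,Y)$, where
\begin{equation}\label{model}
Y=X\theta+\sigma\xi,\qquad \xi\sim\mathcal N(0,I_n).
\end{equation}
The $n\times p$ matrix $X$ is either fixed, or random and independent of $\xi$. The level $\sigma>0$ is known, except in Theorem~\ref{th:unknown}. We write $\prob_\theta$ for the law of the observations, $X_j$ for the columns of $X$, $x_i$ for its rows, and $r$ for its rank. The Euclidean norm is $\|\cdot\|_2$, the number of non-zero entries is $\|\cdot\|_0$, and $B_0(s)=\{\theta\in\R^p:\|\theta\|_0\le s\}$ for an integer $1\le s\le p$. For $W\subseteq\{1,\dots,p\}$, let $P_W$ be the orthogonal projector onto the span of $\{X_j:j\in W\}$. The letters $c,C$ stand for positive absolute constants that may change between occurrences, and $\asymp$ means equality up to such constants. A subscript indicates dependence on a parameter. Throughout, $\e\in(0,1/2]$ and
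$$L=\log(1/\e).$$

The risk of a test $\Delta$ of $H_0:\theta=0$ against a set $\Theta$ is $\prob_0(\Delta=1)+\sup_{\theta\in\Theta}\prob_\theta(\Delta=0)$. For a fixed design, let $\rho_\e(X,s)$ be the infimum of all $\rho>0$ such that some test has risk at most $\e$ against $\{\theta\in B_0(s):\|X\theta\|_2\ge\rho\}$. For a random design, let $\mathcal R_{s,\tau}$ be the smallest risk against $\{\theta\in B_0(s):\|\theta\|_2\ge\tau\}$, and put $\tau_\e(s)=\inf\{\tau:\mathcal R_{s,\tau}\le\e\}$. As in \cite{CCCTW2019}, we call $\lambda$ the minimax rate of testing if, for each $\e$, we have $\mathcal R_{s,A\lambda}\le\e$ for large $A$ and $\mathcal R_{s,A\lambda}\ge1-\e$ for small $A$, uniformly in $n,p,s,\sigma$.

All our rates are expressed through the function
\begin{equation}\label{psi}
\psi_m(s,w)=\min\Big\{s\log\Big(1+\frac{\sqrt{pw}}{s}\Big),\ \sqrt{mw}\Big\}+w,\qquad s\ge1,\ w>0 .
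\end{equation}
It is non-decreasing in $m,s,w$, and multiplying $s$ or $w$ by $K\ge1$ multiplies it by at most $K$. We set
\begin{equation}\label{lambda}
\lambda=\sigma\sqrt{\psi_n(s,1)/n}\ \asymp\ \sigma\min\Big\{\sqrt{\frac{s\log(1+\sqrt p/s)}{n}},\ n^{-1/4}\Big\}.
\end{equation}

It is shown in \cite{CCCTW2019} that $\lambda$ is a lower bound on the rate when the rows are independent, isotropic and subgaussian. The matching upper bound is proved there for i.i.d.\ $\mathcal N(0,1)$ entries and $p\le\min(\gamma n,n-8)$ with $\gamma<1$. The sequel \cite{CCCTW2022} attains $\sigma\sqrt{(s/n)\log(1+\sqrt p/s)}$, even for unknown $\sigma$, when all entries of $X$ are independent and subgaussian and $s\log(ep/s)\le cn$. Combined with the chi-square test, this gives the rate \eqref{lambda} for such designs.

For arbitrary fixed designs, and for Gaussian designs with arbitrary covariance, the best bound that we know is that of Verzelen \cite{Verzelen2012}. In the fixed case it reads
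$$\rho_\e^2(X,s)\le C_\e\sigma^2\min\{s\log(ep/s),\sqrt n\}.$$
As pointed out there, the upper and lower bounds can differ by an unbounded factor, which is $\log n/\log\log n$ for $p=n$ and $s=\sqrt n/\log n$. The known ways of obtaining the correct logarithm rely on weak correlations between coordinatewise statistics. For example, the rate found in \cite{WYT2024} for the mean model with correlated noise deteriorates with the Frobenius norm of the covariance matrix.

We show that no condition on the design is needed. Our main result is that, for all $n,p,s$ and all $\e<1/16$,
\begin{equation}\label{main}
\sup_{X\in\R^{n\times p}}\rho_\e^2(X,s)\ \asymp\ \sigma^2\psi_n\big(s,\log(1/\e)\big),
\end{equation}
with absolute constants. For random designs, we assume only the following.

\medskip
\noindent{\bf Condition (A).} {\it The rows $x_i$ are independent, $\esp\, x_ix_i^T=\Sigma\ne0$, and there is $\kappa\ge1$ such that $\esp\langle x_i,u\rangle^4\le\kappa(u^T\Sigma u)^2$ for all $i$ and all $u\in\R^p$.}
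\medskip

\noindent The entries of a row may thus be dependent and heavy-tailed, and $\Sigma$ need not be known. When $\Sigma$ is well conditioned, we prove that the rate is \eqref{lambda}. In particular, the lower bound of \cite{CCCTW2019} is sharp for every design to which it applies, with no relation between $n$ and $p$.

Our statistic is the optimal value of a penalized least squares criterion, centered by its mean under $H_0$. Centered likelihood ratio statistics were analyzed through Gaussian concentration in \cite{WWG2019,HSS2022}, for convex constraints. The $\ell_0$ penalty and the summation over models in Lemma~\ref{lem:U} are classical in model selection \cite{BM2001}. The point here is to take a penalty of order $\log(1+\sqrt p/s)$ per variable, which is too small for model selection. The criterion then fits many noise variables, but its value fluctuates by only $O(s)$, whatever the design. An $s$-sparse signal shifts this value by about $\|X\theta\|_2^2$, up to the penalty for $s$ variables.

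\section{Upper bounds on the minimax rates}

Unless stated otherwise, $X$ is an arbitrary fixed matrix. For $t\ge0$ and $a\in\{0,1\}$, define
\begin{gather*}
\pen^0_t(b)=t\|b\|_0,\qquad \pen^1_t(b)=\sqrt t\,\sum_{j=1}^p\|X_j\|_2|b_j|,\\
T^a_t(y)=\|y\|_2^2-\min_{b\in\R^p}\big\{\|y-Xb\|_2^2+\pen^a_t(b)\big\}.
\end{gather*}
For $X=I_p$ we have $T^0_t(y)=\sum_j(y_j^2-t)_+$, a variant of the thresholded sum of \cite{CCT2017}. For integers $k\ge0$, put
$$m^a_k=\esp\,T^a_{8k}(\xi),\qquad v_k=\min(r,\,2pe^{-k}).$$
These quantities depend only on $X$. Given $s\ge1$ and $w>0$, let $x=\sqrt{pw}/s$ and
$$
k(s,w)=\begin{cases}0&\text{if } x\le1\ \text{ or }\ \sqrt{rw}\le s\log(1+x),\\
\lceil4\log x\rceil&\text{otherwise.}\end{cases}
$$
We estimate $\|X\theta\|_2^2$ and $\|X\theta\|_2$ by
$$\hat Q=\sigma^2\big(T^0_{8k}(Y/\sigma)-m^0_k\big)\ \text{ with } k=k(s,1),\qquad \hat N=\sqrt{\max(\hat Q,0)}.$$

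\begin{theorem}\label{th:est}
For every $X\in\R^{n\times p}$ and every $\theta\in B_0(s)$,
\begin{align*}
\esp_\theta(\hat Q-\|X\theta\|_2^2)^2&\le C\big(\sigma^2\|X\theta\|_2^2+\sigma^4\psi_r^2(s,1)\big),\\
\esp_\theta(\hat N-\|X\theta\|_2)^2&\le C\sigma^2\psi_r(s,1).
\end{align*}
\end{theorem}

For testing, we combine several values of $k$, which removes the need to know $s$. Set
$$u_k=k+\log(8/\e),\qquad d_k=16\big(\sqrt{v_ku_k}+u_k\big).$$
The test $\Delta^a$ rejects $H_0$ if $T^a_{8k}(Y/\sigma)-m_k^a>d_k$ for some $0\le k\le\lceil2\log(1+pL)\rceil$. For $X\theta\ne0$, we measure sparsity by
$$s_0(\theta)=\|\theta\|_0,\qquad s_1(\theta)=\Big(\sum_j\|X_j\|_2|\theta_j|\Big)^2\Big/\|X\theta\|_2^2 .$$

\begin{theorem}\label{th:test}
Let $X\in\R^{n\times p}$ and $a\in\{0,1\}$. Then $\prob_0(\Delta^a=1)\le\e/4$. Moreover, $\prob_\theta(\Delta^a=0)\le\e/4$ whenever, for some real $s\ge1$,
$$\|X\theta\|_2^2\ge C\sigma^2\psi_r(s,L)\qquad\text{and}\qquad s_a(\theta)\le s .$$
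\end{theorem}

The case $a=0$ gives the upper bound in \eqref{main}. Computing $\Delta^0$ involves a search over subsets. In contrast, $\Delta^1$ uses only $O(\log(2+pL))$ Lasso problems, and its guarantee involves the single vector $\theta$, with no restricted eigenvalue condition. Even the means $m_k^a$ need not be computed. One may replace them by $T^a_{8k}(\xi')$ for one simulated copy $\xi'$ of $\xi$, and $d_k$ by $2d_k$. The same proof then applies, with error bounds at most doubled.

For a random design, we apply the tests conditionally on $X$.

\begin{theorem}\label{th:random}
Assume (A) and $n\ge8\kappa\log(2/\e)$. Then $\Delta^0$ has risk at most $\e$ against
$$\big\{\theta\in B_0(s):\ \theta^T\Sigma\theta\ge C\sigma^2\psi_n(s,L)/n\big\}.$$
If $\Sigma$ is invertible and $C$ is replaced by $C\lambda_{\max}(\Sigma)/\lambda_{\min}(\Sigma)$, then $\Delta^1$ has risk at most $\e+\kappa/n$ against this set.
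\end{theorem}

Some condition on $n$ is necessary: for Rademacher entries and $\theta$ proportional to $e_1-e_2$, we have $X\theta=0$ with probability $2^{-n}$. For centered Gaussian rows, $\|X\theta\|_2^2/\theta^T\Sigma\theta\sim\chi^2_n$. In that case the claim on $\Delta^0$ holds for all $n\ge1$ if $C$ is allowed to depend on $\e$.

Theorem~\ref{th:est} also leads to an estimator of $\|\theta\|_2$.

\begin{theorem}\label{th:norm}
Assume (A) with i.i.d.\ rows and $\Sigma=I_p$. If $n\ge C_\kappa(s\log(ep/s)+L)$, there is an estimator $\tilde N$ such that
$$\sup_{\theta\in B_0(s)}\prob_\theta\big(|\tilde N-\|\theta\|_2|\ge C_\kappa\lambda/\sqrt\e\big)\le\e .$$
\end{theorem}

Next, let $\sigma$ be unknown and $n\ge2$. Under $H_0$, the vector $Z=\sqrt n\,Y/\|Y\|_2$ is uniform on the sphere of radius $\sqrt n$. Let $\bar m_k$ be the mean of $T^0_{8k}(Z)$ under this law. The test $\bar\Delta$ rejects $H_0$ if $T^0_{8k}(Z)-\bar m_k>d_k$ for some $k\ge 0$ with $v_k\le n/32$. Put
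$$\bar\psi(s)=\begin{cases}\psi_r(s,L)&\text{if } r\le n/32,\\ s\log(e+pL/s^2+p/n)+L&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{th:unknown}
For every $X\in\R^{n\times p}$, every $\sigma>0$ and every $s$ such that $\bar\psi(s)\le cn$, the test $\bar\Delta$ has risk at most $\e$ against $\{\theta\in B_0(s):\|X\theta\|_2^2\ge C\sigma^2\bar\psi(s)\}$.
\end{theorem}

If $r\le n/32$ or $s^2\le nL$, then $\bar\psi(s)\le C(s\log(1+\sqrt{pL}/s)+L)$. In this range we thus obtain, for every design, the rate found in \cite{CCCTW2022} for independent entries. It cannot hold for all designs and all $s$. Indeed, if $X=I_n$ and $s=n$, a prior $\theta\sim\mathcal N(0,\tau^2I_n)$ is indistinguishable from a change of $\sigma$.

Our last upper bound concerns the leading constant.

\begin{theorem}\label{th:const}
Fix $\e$ and let $p/s^2\to\infty$. Then, uniformly in $n$ and $X\in\R^{n\times p}$,
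$$\rho^2_\e(X,s)\le(2+o(1))\,\sigma^2s\log(p/s^2).$$
\end{theorem}

For $X=I_p$ and $s=p^{1-\beta}$ with $1/2<\beta<1$, the detection boundary for $\|\theta\|_2^2$ is $\varphi^2(\beta)\sigma^2s\log p$. Here $\varphi^2(\beta)=2\beta-1$ for $\beta\le3/4$, and $\varphi^2(\beta)=2(1-\sqrt{1-\beta})^2$ otherwise \cite{Ingster1997,DJ2004,ITV2010}. Hence no design is asymptotically harder than the identity by more than the factor $2(2\beta-1)/\varphi^2(\beta)$. This factor is at most $2$ and tends to $1$ as $\beta\to1$.

\section{Lower bounds on the minimax rates}

The next theorem extends \cite[Theorem 4]{CCCTW2019} to four moments, to general $\Sigma$ and to small error probabilities.

\begin{theorem}\label{th:lower}
Assume (A). Let $1\le s\le p$, $0<w\le n$ and
$$\tau^2\le\frac{\sigma^2\psi_n(s,w)}{4\sqrt\kappa\,\lambda_{\max}(\Sigma)\,n}.$$
Then $\mathcal R_{s,\tau}\ge\max\{1-2\sqrt w,\ e^{-3w}/2\}$.
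\end{theorem}

\begin{corollary}\label{cor:random}
Assume (A) with $\Sigma$ invertible. Let $\e<1/4$ and $n\ge8\kappa\log(2/\e)$. Then, for all $p$ and $s$,
$$\frac{c}{\sqrt\kappa\,\lambda_{\max}(\Sigma)}\ \le\ \frac{n\,\tau_\e^2(s)}{\sigma^2\psi_n(s,L)}\ \le\ \frac{C}{\lambda_{\min}(\Sigma)} .$$
If $\kappa$ is bounded and the spectrum of $\Sigma$ is bounded away from $0$ and $\infty$, the minimax rate of testing is \eqref{lambda}, under the same condition on $n$. For centered Gaussian rows, this last statement holds for all $n,p,s$.
\end{corollary}

This follows from Theorem~\ref{th:random}, the comment after it, and Theorem~\ref{th:lower}. We use the latter with $w=L/6$ for the display and with $w=\e^2/4$ for the rate.

\begin{corollary}\label{cor:fixed}
Relation \eqref{main} holds for all $n\ge1$, $1\le s\le p$ and $\e<1/16$.
\end{corollary}

The proof is given in Section~\ref{sec:cor}. An estimator of a norm, compared with half of the separation, yields a test. Applying this to Corollary~\ref{cor:fixed} with $\e=1/20$ and to Theorem~\ref{th:lower} with $w=1/16$, we see that Theorems~\ref{th:est} and~\ref{th:norm} are optimal.

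\begin{corollary}
For all $n,p,s$,
$$\sup_{X\in\R^{n\times p}}\ \inf_{\hat T}\ \sup_{\theta\in B_0(s)}\esp_\theta(\hat T-\|X\theta\|_2)^2\asymp\sigma^2\psi_n(s,1).$$
Under (A) with $\Sigma=I_p$, every estimator $\hat T$ satisfies $\sup_{\theta\in B_0(s)}\prob_\theta(|\hat T-\|\theta\|_2|\ge c_\kappa\lambda)\ge1/4$.
\end{corollary}

\begin{remark}
The exponent $4$ in (A) cannot be lowered in Theorem~\ref{th:lower}. Take $2<q<4$, $s=p=n$ large, and $x_i=R_i\eta_i$ with independent Rademacher vectors $\eta_i$ and independent scalars $R_i$. Let $R_i^2=(n/M)^{2/q}$ with probability $M/n$, and otherwise let $R_i^2$ equal the constant in $(0,1)$ for which $\esp R_i^2=1$. The rows are isotropic, and $\esp|\langle x_i,u\rangle|^q\le6$ for unit vectors $u$. The large rows are recognized from their norms, and there are about $M$ of them. Choosing $M$ large in terms of $\e$ and applying Theorem~\ref{th:random} to these rows gives $\tau_\e^2(s)\le C_\e\sigma^2n^{-2/q}=o(\lambda^2)$.
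\end{remark}

\begin{remark}
We have not determined whether the factor of at most $2$ after Theorem~\ref{th:const} can be replaced by $1$. We also leave open the worst-case rate for unknown $\sigma$ when $s^2>nL$ and $r>n/32$, and the rate of estimation of $\|\theta\|_2$ beyond the range of Theorem~\ref{th:norm}.
\end{remark}

\section{APPENDIX}

By homogeneity, we take $\sigma=1$ in all the proofs. We write $\mu=X\theta$.

\subsection{Preliminary lemmas for the upper bounds}

We use three published results.

\begin{itemize}
\item[(F1)] Suppose that a probability measure $\nu$ satisfies ${\rm Ent}_\nu(g^2)\le2K\int|\nabla g|^2d\nu$ for all locally Lipschitz $g$. Then $\int e^{f-\int fd\nu}d\nu\le\int e^{K|\nabla f|^2}d\nu$ for all integrable, locally Lipschitz $f$ \cite[Theorem 2.1]{BG1999}. The hypothesis holds with $K=1$ for $\mathcal N(0,I_n)$ \cite{Gross1975}, and with $K=n/(n-1)\le2$ for the uniform law on the sphere of radius $\sqrt n$ in $\R^n$ \cite{MW1982}.
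\item[(F2)] For every closed set $D\subseteq\R^n$, $\esp\exp(\dist^2(\xi,D)/4)\le1/\prob(\xi\in D)$ \cite{Maurey1991}.
\item[(F3)] For every centered Gaussian vector $G$, $\prob(|G_j|\le z_j\ \forall j)\ge\prod_j\prob(|G_j|\le z_j)$ \cite{Sidak1967}.
\end{itemize}

The first lemma describes the effect of the signal.

\begin{lemma}\label{lem:shift}
For all $y\in\R^n$, $\theta\in\R^p$, $t\ge0$ and $a\in\{0,1\}$,
$$\big|T^a_t(y+\mu)-T^a_t(y)-\|\mu\|_2^2-2\langle y,\mu\rangle\big|\le\pen^a_t(\theta).$$
\end{lemma}

\begin{proof}
Let $F(y)=\|y\|_2^2-T_t^a(y)$. The penalty is subadditive, so the change of variable $b\mapsto b+\theta$ gives $F(y+\mu)\le F(y)+\pen_t^a(\theta)$. The penalty is also even, so the same argument with $-\theta$ gives $F(y)\le F(y+\mu)+\pen_t^a(\theta)$. It remains to expand $\|y+\mu\|_2^2$.
\end{proof}

We now turn to the fluctuations under $H_0$. Minimizing first over the vectors $b$ supported in a given set, we get
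\begin{equation}\label{max}
T^0_t(y)=\max_{W\subseteq\{1,\dots,p\}}\big\{\|P_Wy\|_2^2-t|W|\big\}\ge0 .
\end{equation}
If $W$ attains this maximum, then $t|W|\le\|P_Wy\|_2^2$. Hence, for $0<\delta<1$,
\begin{equation}\label{active}
\delta\|P_Wy\|_2^2\le\|P_Wy\|_2^2-(1-\delta)t|W|\le T^0_{(1-\delta)t}(y).
\end{equation}
The local Lipschitz constant of $T^0_t$ at $y$ is at most the largest value of $2\|P_Wy\|_2$ over the maximizing sets $W$. Therefore
\begin{equation}\label{grad}
|\nabla T^0_t|^2\le(4/\delta)\,T^0_{(1-\delta)t}.
\end{equation}

In the next two lemmas, $k\ge0$ is an integer and $t=8k$. We take either $V=\xi$ and $a\in\{0,1\}$, or $V=\sqrt n\,\xi/\|\xi\|_2$ with $n\ge2$ and $a=0$.

\begin{lemma}\label{lem:U}
Let $U=T^0_{t/2}$ if $a=0$, and $U=T^1_t$ if $a=1$. Then $|\nabla T^a_t|^2\le8U$ and $\esp\exp(U(V)/4)\le e^{v_k}$.
\end{lemma}

\begin{proof}
For an orthogonal projector $P$ of rank $d$, we have
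\begin{equation}\label{chi}
\esp\exp(\|PV\|_2^2/4)\le2^{d/2}.
\end{equation}
For $V=\xi$ this is an equality. In the spherical case, write $\|P\xi\|_2^2=(\|\xi\|_2^2/n)\|PV\|_2^2$. The first factor has mean $1$ and is independent of $V$, so \eqref{chi} follows from Jensen's inequality.

The penalties are non-negative, so $U(y)\le\|P_{\{1,\dots,p\}}y\|_2^2$. Hence $\esp\exp(U(V)/4)\le e^r$. Since $v_0=r$, it remains to prove the gradient bound and, for $k\ge1$, the bound $\exp(2pe^{-k})$.

{\it Case $a=0$.} The gradient bound is \eqref{grad} with $\delta=1/2$. By \eqref{max} and \eqref{chi},
$$\esp\exp(U(V)/4)\le\sum_W2^{|W|/2}e^{-k|W|}=(1+\sqrt2\,e^{-k})^p\le\exp(2pe^{-k}).$$

{\it Case $a=1$.} Let $D=\{z\in\R^n:|\langle X_j,z\rangle|\le\sqrt t\,\|X_j\|_2/2\ \text{for all } j\}$. By convex duality,
$$\min_b\big\{\|y-Xb\|_2^2+\pen^1_t(b)\big\}=\max_{z\in D}\big\{2\langle z,y\rangle-\|z\|_2^2\big\}.$$
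Thus $T^1_t=\dist^2(\cdot,D)$ and $|\nabla T^1_t|^2=4U$. The vector $\xi$ violates each constraint of $D$ with probability at most $e^{-t/8}=e^{-k}\le1/2$. By (F2) and (F3),
$$\esp\exp(U(\xi)/4)\le(1-e^{-k})^{-p}\le\exp(2pe^{-k}).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:conc}
Let $G=T^a_t(V)-\esp T^a_t(V)$. Then $\esp G^2\le128v_k$. For every $u>0$, each of the events $\{G>16(\sqrt{v_ku}+u)\}$ and $\{-G>16(\sqrt{v_ku}+u)\}$ has probability at most $e^{-u}$.
\end{lemma}

\begin{proof}
Let $|z|\le1/8$. We use (F1) with $K=2$, Lemma~\ref{lem:U}, and Jensen's inequality with exponent $64z^2\le1$:
$$\esp e^{zG}\le\esp\exp\big(16z^2U(V)\big)\le\big(\esp e^{U(V)/4}\big)^{64z^2}\le\exp(64z^2v_k).$$
Letting $z\to0$ gives the bound on the variance. For the tails, apply Markov's inequality with $|z|=\sqrt{u/v_k}/8$ if $u\le v_k$, and with $|z|=1/8$ otherwise.
\end{proof}

\begin{lemma}\label{lem:k}
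Let $s\ge1$, $w\ge1/2$ and $k=k(s,w)$. Then $ks+\sqrt{v_k(k+w)}+w\le C\psi_r(s,w)$.
\end{lemma}

\begin{proof}
Let $x=\sqrt{pw}/s$. If $x\le1$, then $\sqrt{rw}\le sx\le s\log(1+x)/\log2$. So in both cases where $k=0$ we have $\sqrt{rw}\le\psi_r(s,w)/\log2$, and the claim holds. Otherwise $x>1$, $\psi_r(s,w)=s\log(1+x)+w$ and $k\le6\log(1+x)$. For every $k\ge0$ we have $ke^{-k/2}\le1\le2w$, and therefore
\begin{equation}\label{vk}
v_k(k+w)\le6pw\,e^{-k/2}.
\end{equation}
Since $e^{-k/2}\le x^{-2}$, the right hand side is at most $6s^2$, which gives the claim.
\end{proof}

The last lemma is the usual passage from a quadratic functional to a norm, as in \cite{CCT2017}.

\begin{lemma}\label{lem:root}
Let $N\ge0$, $b>0$, $K\ge1$, and let a random variable $Q$ satisfy $\esp(Q-N^2)^2\le K(b^2N^2+b^4)$. Then $\esp(\sqrt{\max(Q,0)}-N)^2\le2Kb^2$.
\end{lemma}

\begin{proof}
Bound $(\sqrt{\max(Q,0)}-N)^2$ by $(Q-N^2)^2/N^2$ if $N\ge b$, and by $|Q-N^2|$ if $N<b$.
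\end{proof}

\subsection{Proofs of Theorems \ref{th:est} and \ref{th:test}}

\begin{proof}[Proof of Theorem~\ref{th:est}]
By Lemma~\ref{lem:shift} with $y=\xi$,
$$|\hat Q-\|\mu\|_2^2|\le|T^0_{8k}(\xi)-m_k^0|+2|\langle\xi,\mu\rangle|+8ks .$$
By Lemma~\ref{lem:conc}, the second moment is at most $3(128v_k+4\|\mu\|_2^2+64k^2s^2)$. Lemma~\ref{lem:k} now gives the first bound. The second follows from Lemma~\ref{lem:root} with $b^2=\psi_r(s,1)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}]
By Lemma~\ref{lem:conc}, $\prob_0(\Delta^a=1)\le\sum_{k\ge0}e^{-u_k}\le\e/4$.

Under the alternative, take $k=k(s,L)$, which is one of the values used by the test. With probability at least $1-\e/8$,
\begin{equation}\label{lin}
2\langle\xi,\mu\rangle\ge-2\|\mu\|_2\sqrt{2u_0}\ge-\|\mu\|_2^2/2-4u_0 .
\end{equation}
Also, $T^a_{8k}(\xi)-m^a_k\ge-d_k$ with probability at least $1-\e/8$. For both penalties,
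$$\pen^a_{8k}(\theta)\le\|\mu\|_2^2/4+8ks .$$
Indeed, this is clear for $a=0$, while $\pen^1_{8k}(\theta)\le\sqrt{8ks}\,\|\mu\|_2$. On the intersection of the two events, Lemma~\ref{lem:shift} yields
$$T^a_{8k}(Y)-m^a_k\ge\|\mu\|_2^2/4-d_k-4u_0-8ks .$$
Since $u_k\le4(k+L)$, Lemma~\ref{lem:k} shows that $2d_k+4u_0+8ks\le C\psi_r(s,L)$. Hence the test rejects when $\|\mu\|_2^2$ exceeds a large enough multiple of $\psi_r(s,L)$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:random} and \ref{th:norm}}

\begin{proof}[Proof of Theorem~\ref{th:random}]
The variables $\zeta_i=\langle x_i,\theta\rangle^2/\theta^T\Sigma\theta$ are independent and non-negative, with $\esp\zeta_i=1$ and $\esp\zeta_i^2\le\kappa$. Thus $\esp e^{-z\zeta_i}\le\exp(-z+\kappa z^2/2)$ for $z\ge0$. Markov's inequality with $z=1/(2\kappa)$ gives
\begin{equation}\label{small}
\prob\big(\|X\theta\|_2^2<n\,\theta^T\Sigma\theta/2\big)\le e^{-n/(8\kappa)}.
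\end{equation}
The right hand side is at most $\e/2$. The first claim follows by applying Theorem~\ref{th:test} conditionally on $X$, since $r\le n$.

For the second claim, let $S$ be the support of $\theta$. By (A) and Minkowski's inequality, the second moment of $\sum_{j\in S}x_{ij}^2$ is at most $\kappa$ times its squared mean. By Chebyshev's inequality, $\sum_{j\in S}\|X_j\|_2^2\le2ns\lambda_{\max}(\Sigma)$ with probability at least $1-\kappa/n$. On this event, and outside the event in \eqref{small},
$$s_1(\theta)\le\frac{\|\theta\|_2^2\sum_{j\in S}\|X_j\|_2^2}{\|X\theta\|_2^2}\le4s\,\frac{\lambda_{\max}(\Sigma)}{\lambda_{\min}(\Sigma)} .$$
We conclude by Theorem~\ref{th:test} and the inequality $\psi_n(Ks,L)\le K\psi_n(s,L)$ for $K\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:norm}]
We correct a preliminary estimator on an independent subsample, as in \cite{CCCTW2022}. Let $(X',Y')$ and $(X'',Y'')$ be disjoint subsamples of size $m=\lfloor n/2\rfloor$, and let $s'=\min(2s,p)$.

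We use \cite[Theorem 1.1]{Oliveira2016}. It states that if an $m\times d$ matrix $M$ has i.i.d.\ rows satisfying (A) with $\Sigma=I_d$, then for $u\ge1$, with probability at least $1-e^{-u}$,
$$\|Mh\|_2^2\ge m\big(1-C\sqrt{\kappa(d+u)/m}\big)\|h\|_2^2\quad\text{for all } h\in\R^d .$$
Take a union bound over the at most $(ep/s)^{2s}$ supports of size $s'$. By the assumption on $n$, with probability at least $1-\e/2$ we have both $\|X'h\|_2^2\ge m\|h\|_2^2/4$ for all $h\in B_0(s')$ and $\|Y'-X'\theta\|_2\le2\sqrt m$. We work on this event, conditionally on the first subsample.

Let $\tilde\theta$ minimize $\|Y'-X'b\|_2$ over $b\in B_0(s)$. Then $\|X'(\tilde\theta-\theta)\|_2\le4\sqrt m$, so that $\|\tilde\theta-\theta\|_2\le8$. Put $\bar\theta=\tilde\theta\,\fcar_{\{\|\tilde\theta\|_2>16\}}$ and $h=\theta-\bar\theta\in B_0(s')$. Whichever value the indicator takes,
$$\|h\|_2\le\min(\|\theta\|_2,24),\qquad\|\bar\theta\|_2\le2\|\theta\|_2 .$$
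The residual $R=Y''-X''\bar\theta$ follows model \eqref{model} with design $X''$ and parameter $h$. Let $\hat Q$ be the estimator of Theorem~\ref{th:est} computed from $(X'',R)$ with sparsity $s'$, and define
$$\tilde Q=\|\bar\theta\|_2^2+\frac2m\langle X''\bar\theta,R\rangle+\frac{\hat Q}m,\qquad\tilde N=\sqrt{\max(\tilde Q,0)}.$$
Then
$$\tilde Q-\|\theta\|_2^2=2\Big(\frac{\langle X''\bar\theta,R\rangle}m-\langle\bar\theta,h\rangle\Big)+\frac{\hat Q-\|X''h\|_2^2}m+\Big(\frac{\|X''h\|_2^2}m-\|h\|_2^2\Big).$$
The second moments of the three terms are at most
$$4\|\bar\theta\|_2^2(\kappa\|h\|_2^2+1)/m,\qquad C(\|h\|_2^2/m+\lambda^4),\qquad\kappa\|h\|_2^4/m,$$
respectively. Since $1/n\le\lambda^2$, the conditional mean of $(\tilde Q-\|\theta\|_2^2)^2$ is at most $C_\kappa(\lambda^2\|\theta\|_2^2+\lambda^4)$. Lemma~\ref{lem:root} and Markov's inequality complete the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{th:unknown} and \ref{th:const}}

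\begin{proof}[Proof of Theorem~\ref{th:unknown}]
The type I error is at most $\e/4$ by Lemma~\ref{lem:conc}. To bound the type II error, take $k=k(s,L)$ if $r\le n/32$, and $k=\lceil2\log(e+pL/s^2+p/n)\rceil+5$ otherwise. In both cases $v_k\le n/32$. By Lemma~\ref{lem:k} in the first case and by \eqref{vk} in the second,
\begin{equation}\label{dk}
2d_k+8ks\le C\bar\psi(s).
\end{equation}
For $c$ small enough, we also have $u_0\le4L\le n/32$.

Let $t=8k$ and $V=\sqrt n\,\xi/\|\xi\|_2$. Consider the event \eqref{lin} and the three events
$$T^0_t(V)-\bar m_k\ge-d_k,\qquad T^0_{t/2}(V)\le4(v_k+u_0),\qquad\|\xi\|_2^2\le2n .$$
Each of them fails with probability at most $\e/8$. For the last three, this follows from Lemma~\ref{lem:conc}, Lemma~\ref{lem:U} and Gaussian concentration of $\|\xi\|_2$. Suppose that all four hold.

We may assume that $\|\mu\|_2^2\ge16u_0$. Then \eqref{lin} gives $\|Y\|_2^2\ge\|\xi\|_2^2+\|\mu\|_2^2/4$, and so
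$$1-\frac{\|\xi\|_2^2}{\|Y\|_2^2}\ge\frac{\|\mu\|_2^2}{8n+\|\mu\|_2^2}\ge\frac{\min(\|\mu\|_2^2,n)}{9n}.$$
Let $W$ attain the maximum in \eqref{max} for $y=V$. By \eqref{active} with $\delta=1/2$, we have $\|P_WV\|_2^2\le8(v_k+u_0)\le n/2$, so $\|V-P_WV\|_2^2\ge n/2$. Let $W'$ be the union of $W$ and the support of $\theta$. Then $\|Y-P_{W'}Y\|_2\le\|\xi-P_W\xi\|_2$. Using $W'$ in \eqref{max}, we obtain
\begin{align*}
T^0_t(Z)&\ge n-\frac{\|\xi\|_2^2}{\|Y\|_2^2}\|V-P_WV\|_2^2-t|W|-ts\\
&=T^0_t(V)+\Big(1-\frac{\|\xi\|_2^2}{\|Y\|_2^2}\Big)\|V-P_WV\|_2^2-ts\\
&\ge\bar m_k-d_k+\min(\|\mu\|_2^2,n)/18-8ks .
\end{align*}
By \eqref{dk}, this exceeds $\bar m_k+d_k$ if the constant $C$ of the theorem is large enough and $c$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:const}]
Fix $\delta\in(0,1)$ and take $t=2(1-\delta)^{-2}\log(p/s^2)$. We have $\esp\exp((1-\delta)\chi^2_d/2)=\delta^{-d/2}$. By Jensen's inequality and \eqref{max},
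$$\frac{1-\delta}2\,\esp T^0_{(1-\delta)t}(\xi)\le\log\sum_W\big(\delta^{-1/2}e^{-(1-\delta)^2t/2}\big)^{|W|}\le\delta^{-1/2}s^2 .$$
The Gaussian Poincar\'e inequality and \eqref{grad} give $\var\,T^0_t(\xi)\le C_\delta s^2$.

Reject $H_0$ if $T^0_t(Y)-\esp T^0_t(\xi)>\delta ts/4$. Since $t\to\infty$, the type I error tends to $0$ by Chebyshev's inequality. If $\theta\in B_0(s)$ and $\|\mu\|_2^2\ge(1+\delta)ts$, then $\|\mu\|_2^2-ts\ge\delta\|\mu\|_2^2/2$. By Lemma~\ref{lem:shift}, the test can accept only if
$$T^0_t(\xi)-\esp T^0_t(\xi)+2\langle\xi,\mu\rangle\le-\delta\|\mu\|_2^2/4 .$$
This event has probability at most $C_\delta(s^2+\|\mu\|_2^2)/\|\mu\|_2^4\le C_\delta(t^{-2}+t^{-1})$, which tends to $0$ uniformly in $X$ and $\theta$. Finally, let $\delta\to0$.
\end{proof}

\subsection{Preliminary lemmas for the proof of Theorem \ref{th:lower}}

We use the second moment method, as in \cite{Baraud2002,CCCTW2019}, with a truncation of the design that depends on $\theta$. For a prior $\pi$ on the alternative, let $\Lambda_\pi=\int(d\prob_\theta/d\prob_0)\,\pi(d\theta)$. Every test satisfies
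\begin{equation}\label{bayes}
\prob_0(\Delta=1)+\int\prob_\theta(\Delta=0)\,\pi(d\theta)=\esp_0[\Delta+(1-\Delta)\Lambda_\pi]\ge\esp_0\min(1,\Lambda_\pi).
\end{equation}

\begin{lemma}\label{lem:second}
Let a random variable $H\ge0$ satisfy $e^{-w}\le\esp H\le1$ and $\esp H^2\le e^w$. Then $\esp\min(1,H)\ge\max\{1-2\sqrt w,\ e^{-3w}/2\}$.
\end{lemma}

\begin{proof}
We have $\min(1,H)\ge1-|H-1|$, and $\esp(H-1)^2\le e^w-2e^{-w}+1\le4w$ for $w\le1$. This gives the first bound, which is trivial for $w>1$. Next, $H^2=\min(1,H)\cdot H\max(1,H)$. By the Cauchy--Schwarz inequality,
$$(\esp H)^2\le\esp\min(1,H)\cdot(\esp H+\esp H^2),$$
which gives the second bound.
\end{proof}

\begin{lemma}\label{lem:trunc}
Assume (A) with $\lambda_{\max}(\Sigma)=1$. Let $\pi$ be supported on $\{\|\theta\|_2=\tau\}$, where $\kappa\tau^4\le1/2$. Define
$$H=\int\fcar_{\{\max_i|\langle x_i,\theta\rangle|\le1\}}\frac{d\prob_\theta}{d\prob_0}\,\pi(d\theta)\le\Lambda_\pi .$$
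Then, with $\theta,\theta'$ drawn independently from $\pi$,
$$e^{-2n\kappa\tau^4}\le\esp_0H\le1,\qquad\esp_0H^2\le e^{n\kappa\tau^4}\,\esp\exp(n\langle\theta,\theta'\rangle).$$
\end{lemma}

\begin{proof}
By Markov's inequality, $\prob(|\langle x_i,\theta\rangle|>1)\le\kappa\tau^4$. Hence $\esp_0H\ge(1-\kappa\tau^4)^n\ge e^{-2n\kappa\tau^4}$.

For fixed $\theta,\theta'$, put $A_i=\langle x_i,\theta\rangle$ and $B_i=\langle x_i,\theta'\rangle$. Given $X$, the product of the two likelihood ratios has mean $\exp(\sum_iA_iB_i)$ under $\prob_0$. We have $e^z\le1+z+z^2$ for $|z|\le1$, and $1+z+z^2>0$ for all $z$. Therefore
$$\esp\big[e^{A_iB_i}\fcar_{\{|A_i|\le1,\,|B_i|\le1\}}\big]\le1+\esp A_iB_i+\esp A_i^2B_i^2\le\exp(\theta^T\Sigma\theta'+\kappa\tau^4).$$
By independence of the rows, $\esp_0H^2\le e^{n\kappa\tau^4}\esp\exp(n\theta^T\Sigma\theta')$.

Finally, let $M_\ell=\int\theta^{\otimes\ell}\pi(d\theta)$. Since $\Sigma^{\otimes\ell}$ has operator norm $1$,
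$$\esp(\theta^T\Sigma\theta')^\ell=\langle M_\ell,\Sigma^{\otimes\ell}M_\ell\rangle\le\|M_\ell\|_2^2=\esp\langle\theta,\theta'\rangle^\ell .$$
Summing the exponential series proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}

After rescaling $X$ and $\theta$, we may assume that $\lambda_{\max}(\Sigma)=1$. Since $w\le n$, we have $\psi_n(s,w)\le2\sqrt{nw}$. Hence $n\kappa\tau^4\le w/4$, and in particular $\kappa\tau^4\le1/4$. By \eqref{bayes} and Lemmas~\ref{lem:second} and~\ref{lem:trunc}, it suffices to find a prior on $B_0(s)\cap\{\|\theta\|_2=\tau\}$ such that
\begin{equation}\label{goal}
\esp\exp(n\langle\theta,\theta'\rangle)\le e^{w/2}.
\end{equation}
Let $x=\sqrt{pw}/s$. As $n\tau^2\le\psi_n(s,w)/4$, at least one of the following two cases occurs.

{\it Case $n\tau^2\le w/2$.} The point mass at $\tau e_1$ satisfies \eqref{goal}.

{\it Case $n\tau^2\le(s/2)\log(1+x)$.} Take $s$ disjoint blocks of $d=\lfloor p/s\rfloor\ge p/(2s)$ coordinates. Independently in each block, choose one coordinate uniformly and give it the value $\pm\tau/\sqrt s$, with a uniform sign. Set all other coordinates to zero. With $z=n\tau^2/s$, we have $e^z-1\le\sqrt{1+x}-1\le x/2$, and so $\cosh z-1\le(e^z-1)^2/2\le x^2/8$. Consequently,
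$$\esp\exp(n\langle\theta,\theta'\rangle)=\Big(1+\frac{\cosh z-1}d\Big)^s\le\exp\Big(\frac{2s^2}p\cdot\frac{x^2}8\Big)=e^{w/4}.$$
This proves \eqref{goal} and the theorem. \qed

\subsection{Proof of Corollary \ref{cor:fixed}}\label{sec:cor}

The upper bound is contained in Theorem~\ref{th:test}. For the lower bound, note that $\sqrt\e/2>2\e$ because $\e<1/16$.

{\it Case $n\le24L$.} Here $\psi_n(s,L)\le6L$. Take any $X\ne0$ and $\theta\in B_0(1)$ with $\|X\theta\|_2^2=L/6$. The likelihood ratio $d\prob_\theta/d\prob_0$ has mean $1$ and second moment $e^{L/6}$ under $\prob_0$. By \eqref{bayes} and Lemma~\ref{lem:second} with $w=L/6$, every test has risk at least $\sqrt\e/2>\e$. Thus $\rho_\e^2(X,s)\ge L/6$.

{\it Case $n>24L$.} Let $X$ have i.i.d.\ $\mathcal N(0,1)$ entries, so that (A) holds with $\kappa=3$. Take $w=L/6$ and $n\tau^2=\psi_n(s,w)/(4\sqrt3)$, and let $\pi$ be the prior from the proof of Theorem~\ref{th:lower}. Put $B(X)=\esp_0[\min(1,\Lambda_\pi)\mid X]$. That proof shows that $\esp B(X)\ge\sqrt\e/2$.

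Suppose that $\rho_\e^2(X,s)<n\tau^2/2$ for every matrix $X$. Applying \eqref{bayes} for each fixed $X$, we get
$$B(X)\le\e+\pi\big(\theta:\|X\theta\|_2^2<n\tau^2/2\big).$$
By \eqref{small}, it follows that $\esp B(X)\le\e+e^{-n/24}\le2\e$, a contradiction. Hence $\sup_X\rho^2_\e(X,s)\ge n\tau^2/2\ge c\,\psi_n(s,L)$. \qed

\end{document}
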